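\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\R{\mathbb{R}}
\def\id{\operatorname{id}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\o{\mathrm{o}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\q{\mathfrak{q}}

\begin{document}
\title{Sharp regularity for the rigidity of solvable group actions on the boundaries of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okada proved that the action of a standard solvable subgroup on the boundary of a rank one symmetric space is locally rigid, up to embedding, under $C^2$-small $C^\infty$ perturbations. We show that $C^1$-smallness suffices. More generally, we determine all pairs $(r,s)$, with $r$ a positive integer, $\infty$ or $\omega$, for which rigidity holds under $C^s$-small $C^r$ perturbations. We also prove a global theorem with a sharp constant: among smooth actions topologically conjugate to the boundary action, the standard ones are characterized by a bound on one derivative at the fixed point.
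\end{abstract}

\section{Introduction}
Solvable groups can act rigidly without the help of any higher rank hyperbolicity. Burslem and Wilkinson \cite{BW} showed that each faithful analytic action of $\langle a,b\mid aba^{-1}=b^k\rangle$ on the circle is rigid under $C^1$-small perturbations of sufficiently high differentiability. Asaoka \cite{As1} found an analogue for conformal actions on spheres, under $C^2$-small perturbations. Okada treated the boundary of complex hyperbolic space under $C^3$-small perturbations \cite{Ok1}, and then all rank one boundaries of dimension at least two under $C^2$-small perturbations \cite{Ok2}. Related results for intervals and tori can be found in \cite{As2,BMNR,HX,WX}. In this paper we determine how much differentiability and how much closeness the theorem of \cite{Ok2} requires.

Let $\mathbf H$ be a rank one symmetric space of non-compact type and $G=KAN$ its group of orientation-preserving isometries. Let $P\supset AN$ be the minimal parabolic subgroup and $l$ the left action of $G$ on the sphere $G/P$. Following \cite{Ok2}, we call $\Gamma=\langle a,\Lambda\rangle$ a \emph{standard subgroup} if $\Lambda$ is a lattice of $N$, $a\in A$ is nontrivial and $a\Lambda a^{-1}\subset\Lambda$. On the Lie algebra of $N$ we then have $\Ad(a)=kI_{m_1}\oplus k^2I_{m_2}$ for an integer $k\ge2$. Here $m_2=0$ exactly when $\mathbf H$ is a real hyperbolic space. An embedding $\Gamma\to G$ is \emph{standard} if its image is a standard subgroup.

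\begin{definition}
Let $r\in\{1,2,\dots,\infty,\omega\}$ and let $s$ be an integer with $0\le s\le r$. The action $l|_\Gamma$ is \emph{$(r,s)$-rigid} if every $C^r$ action of $\Gamma$ on $G/P$ that is sufficiently $C^s$-close to $l|_\Gamma$ on a finite generating set is $C^r$-conjugate to $l\circ\iota$ for some standard embedding $\iota$.
\end{definition}

Thus \cite[Theorem 1.2]{Ok2} asserts $(\infty,2)$-rigidity. Our main theorem decides every pair.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a standard subgroup of $G$.
\begin{enumerate}
\item If $\mathbf H$ is not a real hyperbolic space, then $l|_\Gamma$ is $(r,s)$-rigid if and only if $r\ge2$ and $s\ge1$.
\item If $\mathbf H$ is a real hyperbolic space, then $l|_\Gamma$ is $(r,s)$-rigid if and only if $r\ge2$, $s\ge1$ and $(r,s)\ne(2,1)$.
\end{enumerate}
\end{thm}

In particular, a smooth (resp.\ analytic) action $C^1$-close to $l|_\Gamma$ is smoothly (resp.\ analytically) conjugate to some $l\circ\iota$. As in \cite{Ok2}, the embedding can be dropped in two cases.

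\begin{cor}\label{cor:main}
Let $\mathbf H$ be a quaternionic hyperbolic space of quaternionic dimension at least two, or the Cayley plane, and let $r\ge2$. Every $C^r$ action sufficiently $C^1$-close to $l|_\Gamma$ is $C^r$-conjugate to $l|_\Gamma$.
\end{cor}

Our method also applies far from $l|_\Gamma$.

\begin{thm}\label{thm:global}
Let $\rho$ be a $C^\infty$ action of $\Gamma$ on a manifold, topologically conjugate to $l|_\Gamma$. Let $L$ be the derivative of $\rho(a)$ at the common fixed point.
\begin{enumerate}
\item If the spectral radius of $L$ is less than $1$, then $L$ is conjugate to $k^{-1/q}I_{m_1}\oplus k^{-2/q}I_{m_2}$ for an odd integer $q\ge1$. Every odd $q$ occurs for some analytic action.
\item The action $\rho$ is $C^\infty$-conjugate to $l\circ\iota$ for some standard embedding $\iota$ if and only if the spectral radius of $L$ is less than $k^{-1/3}$.
\end{enumerate}
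\end{thm}

By (i), the constant $k^{-1/3}$ cannot be increased. On the circle, the $C^1$-local rigidity of smooth actions and the phenomenon in Theorem \ref{thm:global} go back to \cite{BW}, and our examples are modelled on the ramified lifts constructed there. We do not treat fractional $r$, nor do we classify the actions with $q\ge3$.

The proofs in \cite{As1,Ok1,Ok2} deform jets at the fixed point $\o=eP$ and control the deformation by cohomology. A $C^1$-small perturbation can change the second derivatives by a large amount, so we need a classification in place of a deformation argument. We first construct a topological conjugacy. A perturbed action then becomes a second $\Gamma$-invariant differentiable structure on the same sphere. Rescaling by powers of $a$, we find coordinates at $\o$ in which $N$ acts by homogeneous polynomial vector fields. The key observation is that a constant vector field in these coordinates forms an $\mathfrak{sl}_2$-triple with the generator of $A$ and a central generator of $N$. This produces a doubly transitive Lie group of transformations, which turns out to be the identity component of $G$. For abelian $N$, this step is close in spirit to Koecher's construction \cite{Ko} and to Liu's characterization of Hermitian symmetric spaces of tube type \cite{Liu}.

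Section \ref{sec:prel} fixes notation. Section \ref{sec:poly} contains the classification of polynomial coordinates. Sections \ref{sec:top} and \ref{sec:iso} treat the topological conjugacy and the derivatives at the fixed point. We construct polynomial coordinates in Section \ref{sec:local} for perturbations of finite differentiability, and in Section \ref{sec:global} for smooth actions in the large. Section \ref{sec:final} gives the examples and proves the theorems.

\section{Preliminaries}\label{sec:prel}
\subsection{Vector fields on a weighted vector space}
A \emph{weighted vector space} is a space $V=\R^n$ whose coordinates $x_j$ carry real weights $\alpha_j>0$. Put
\[
E=\sum_j\alpha_jx_j\partial_j,\qquad \delta_t=\operatorname{diag}(t^{\alpha_j})\quad(t>0).
\]
For integer weights we also allow $t<0$. A vector field $Y$ has \emph{degree} $d$ if $\delta_t^*Y=t^dY$ for $t>0$, or equivalently $[E,Y]=dY$. The polynomial vector fields of degree $d$ form a finite-dimensional space. This space is zero for $d<-\max\alpha_j$ and consists of constant fields for $d=-\max\alpha_j$. Its elements vanish at the origin if $d\ge0$.

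\subsection{The standard action on the boundary}
We use the structure theory of semisimple Lie groups in \cite{Kn}. Write $\g=\bigoplus_{i=-2}^2\g_i$ for the restricted-root decomposition, so that $\n=\g_1\oplus\g_2$. Put $m_i=\dim\g_i$ and $n=m_1+m_2$. The pair $(m_1,m_2)$ is $(j,0)$, $(2j,1)$, $(4j,3)$ with $j\ge1$, or $(8,7)$, and it determines $\g$. The space $\g_2=[\g_1,\g_1]$ is central in $\n$. We give $\g_i$ weight $i$ and regard $\delta_t$ also as an automorphism of $N$.

The Bruhat decomposition identifies $G/P$ with the one-point compactification $\Sigma=N\cup\{\o\}$. The group $N$ acts by left translations and $A$ by the dilations $\delta_t$, $t>0$. Let $e$ be the identity of $N$, and put $\Sigma^*=\Sigma\setminus\{e\}$ and $N^*=N\setminus\{e\}$. For $v\in\n$, let $X_v$ be the right-invariant vector field generating $x\mapsto\exp(tv)x$.

Give $V_i=\g_{-i}$ weight $i$. Let $\psi_0:\Sigma^*\to V_1\oplus V_2$ be the inverse of $p\mapsto\exp(p)P$. It satisfies $\psi_0\circ\delta_t=\delta_{1/t}\circ\psi_0$ for $t>0$. For $v\in\g_i$, the field $(\psi_0)_*X_v$ is polynomial of degree $i$ \cite[Proposition 2.3]{Ok2}.

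The isotropy representation at $\o$ is the adjoint representation on $\g/\mathfrak p=V_1\oplus V_2$. Thus $\exp\g_2$ acts trivially, and $\exp v$, $v\in\g_1$, acts as $I+B^0(v)$, where $B^0(v)=\ad(v)|_{V_2}\in\Hom(V_2,V_1)$. Call a linear map $B:\g_1\to\Hom(V_2,V_1)$ \emph{nonsingular} if $B(v)z\ne0$ whenever $v\ne0$ and $z\ne0$. This is an open condition. It holds for $B^0$, because $\ad(z):\g_1\to\g_{-1}$ is bijective for nonzero $z\in\g_{-2}$, by $\mathfrak{sl}_2$ theory.

\begin{lem}\label{lem:B}
Assume $m_2>0$ and let $B$ be nonsingular.
\begin{enumerate}
\item If $T_i\in\operatorname{End}(V_i)$ and $T_1B(v)=B(v)T_2$ for all $v$, then $T_1$ and $T_2$ are the same scalar.
\item If $S\in\Hom(\g_1,V_2)$ and $B(u)S(v)=B(v)S(u)$ for all $u,v$, then $S=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $m_2$ is odd, $T_2z=tz$ for some real $t$ and $z\ne0$. The vectors $B(v)z$ fill $V_1$, so $T_1=tI$. Nonsingularity then gives $T_2=tI$.

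(ii) Since $m_1>m_2$, there is $u\ne0$ with $S(u)=0$. Then $B(u)S(v)=0$ for all $v$.
\end{proof}

\subsection{The standard subgroup and invariant structures}
The element $a$ acts as $\delta_k$. The eigenspaces $\g_1,\g_2$ are rational for the rational structure defined by $\Lambda$. We can therefore fix bases $(v_i)$ of $\g_1$ and $(w_j)$ of $\g_2$ such that $b_i=\exp v_i$ and $c_j=\exp w_j$ belong to $\Lambda$. They generate a subgroup $\Lambda_0$ of finite index in $\Lambda$, and
\begin{equation}\label{eq:rel}
ab_ia^{-1}=b_i^k,\qquad ac_ja^{-1}=c_j^{k^2}.
\end{equation}
For $g\in N$ we write $g^{(m)}=a^{-m}ga^m$. The group $\Gamma\cap N=\bigcup_m a^{-m}\Lambda a^m$ is dense in $N$.

An automorphism $\phi$ of $N$ is \emph{graded} if it commutes with the dilations. It defines a standard embedding $\iota_\phi$ by $\iota_\phi(a)=a$ and $\iota_\phi|_\Lambda=\phi|_\Lambda$.

For any standard embedding $\iota$, the element $\iota(a)$ is conjugate to $a$. Indeed, \eqref{eq:rel} forces $\iota(\Lambda)\subset N$. So $\iota(a)\notin N$ is conjugate to an element of $A$. By \eqref{eq:rel}, this element has on $\n$ the eigenvalue $k$, and also $k^2$ if $m_2>0$.

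An \emph{invariant $C^r$ structure} is a $C^r$ manifold $M$ with underlying space $\Sigma$ on which $\Gamma$ acts by $C^r$ diffeomorphisms. Every $C^r$ action topologically conjugate to $l|_\Gamma$ defines one. We call $M$ \emph{standard} if the action on $M$ is $C^r$-conjugate to some $l\circ\iota_\phi$. The letter $N$ always refers to the usual Lie group structure.

\begin{lem}\label{lem:rank}
Let $M$ be an invariant $C^r$ structure and $1\le j\le r$. If the inclusion $N\to M$ is $C^j$ on a nonempty open set, it is a $C^j$ diffeomorphism onto $M\setminus\{\o\}$.
\end{lem}
\begin{proof}
All $\Gamma$-orbits in $N$ are dense, so a nonempty invariant open subset of $N$ is all of $N$. Hence the inclusion is $C^j$ everywhere and attains its maximal rank everywhere. An injective map of constant rank is an immersion.
\end{proof}

\section{Classification of polynomial charts}\label{sec:poly}
A \emph{polynomial chart} is a homeomorphism $\psi$ of $\Sigma^*$ onto a weighted vector space $V$ such that $\psi(\o)=0$, the restriction $N^*\to V\setminus\{0\}$ is a $C^1$ diffeomorphism, and $\psi_*X_v$ is polynomial of degree $i$ for all $v\in\g_i$, $i=1,2$.

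Such a map intertwines the flows of analytic frames, so it is analytic on $N^*$. Together with $N$, it defines an analytic manifold $\Sigma_\psi$ on which $N$ acts analytically. We write $X_v$ also for $\psi_*X_v$. This section is devoted to the following result, which involves no closeness assumption.

\begin{prop}\label{prop:poly}
Let $\psi$ be a polynomial chart.
\begin{enumerate}
\item We have $\psi\circ\delta_t=\delta_{1/t}\circ\psi$ for $t>0$. In particular, $\Sigma_\psi$ is an invariant analytic structure.
\item For some odd integer $q\ge1$, the weights are $1/q$ and $2/q$, with multiplicities $m_1$ and $m_2$.
\item If $q=1$, then $\Sigma_\psi$ is standard.
\end{enumerate}
\end{prop}

\subsection{The weights}
\begin{lem}\label{lem:sym}
Let $T\in\mathrm{GL}(V)$ and $t\ne0$. If $T^*X_v=t^iX_v$ for all $v\in\g_i$, $i=1,2$, then $T\circ\psi\circ\delta_t=\psi$.
\end{lem}
\begin{proof}
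The homeomorphism $\psi^{-1}T\psi\delta_t$ of $\Sigma^*$ extends to a homeomorphism of $\Sigma$ fixing $e$. It preserves every $X_v$, so it is a right translation on each component of $N^*$. As $e$ lies in the closure of each component, these translations are trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly} (i) and (ii)]
For (i), take $T=\delta_t$ in the lemma.

The fields $X_v$ span the tangent space at the $j$-th basis vector of $V$. So for each $i$, one of them contains a monomial $x_j^p\partial_i$. This gives
\[
\alpha_i+d_{ij}\in\mathbb Z\alpha_j\qquad\text{for some }d_{ij}\in\{1,2\}.
\]
Taking $i=j$ shows that $2/\alpha_j$ is an integer. Write $\alpha_j=p_j/q$ with positive integers satisfying $\gcd(q,p_1,\dots,p_n)=1$. Then $p_j$ divides $2q$ and $p_i+d_{ij}q$, hence also $2p_i$, for every $i$. Therefore $p_j\in\{1,2\}$.

Apply Lemma \ref{lem:sym} with $T=\operatorname{diag}((-1)^{p_j})$ and $t=(-1)^q$. If $q$ were even, we would get $T=I$ and all $p_j$ would be even, which is impossible. So $q$ is odd, and $\psi$ conjugates $\delta_{-1}$ to $T$. The fixed set of $\delta_{-1}$ in $N$ is $\exp\g_2$. Hence exactly $m_2$ of the $p_j$ equal $2$.
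\end{proof}

\subsection{Reconstruction of the simple group}
Assume $q=1$. Lemma \ref{lem:sym} now gives $\psi\circ\delta_t=\delta_{1/t}\circ\psi$ for all $t\ne0$. If $n=1$, both $\psi$ and $\psi_0$ are therefore multiples of $x\mapsto1/x$, and (iii) follows. So assume $n\ge2$.

Let $d\in\{1,2\}$ be the largest weight. Fix $u\in\g_d\setminus\{0\}$ and put $Z=X_u$. In exponential coordinates on $N$, this is the constant field $u$. The vector $w=\psi(\exp u)$ lies in the subspace of weight $d$; when $d=2$, this is because it is fixed by $\delta_{-1}$. Let $W$ be the constant field $w$ on $V$. It has degree $-d$.

\begin{lem}\label{lem:sl2}
We have $[Z,W]=\frac2dE$. Thus $(Z,\frac2dE,W)$ is an $\mathfrak{sl}_2$-triple.
\end{lem}
\begin{proof}
Consider the analytic local diffeomorphism
\[
\Theta:(V,0)\to(\n,0),\qquad\Theta(p)=\log\psi^{-1}(p+w)-u,
\]
and its components $\Theta_i\in\g_i$. Let $\Theta_i^0$ be the part of weight $i$ in the Taylor series of $\Theta_i$. There are no terms of lower weight, and $\Theta_i^0$ contains all the linear terms. This is clear if $d=1$, and if $d=2$ it holds because $\Theta$ commutes with $\delta_{-1}$. So the $\Theta_i^0$ are local coordinates at $0$.

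By (i), the generator of the dilations of $N$ corresponds to $-E$. Hence the field $\xi(p)=(-E-dZ)(p+w)$ satisfies $\xi\Theta_i=i\Theta_i$. In particular $\xi(0)=0$. Expanding $\xi=\exp(\ad W)(-E-dZ)$, we find components of degrees $-d$, $0$ and $d$. The first is constant, so it vanishes. Thus
\[
\xi=H-dZ,\qquad H=-E-d[W,Z].
\]
The terms of weight $i$ in $\xi\Theta_i=i\Theta_i$ give $H\Theta_i^0=i\Theta_i^0=E\Theta_i^0$. Therefore $H=E$.
\end{proof}

Let $\s$ be the set of polynomial vector fields on $V$ that are killed by some power of $\ad Z$. It is a graded Lie algebra, and it contains $W$, $E$ and all $X_v$.

\begin{lem}\label{lem:finite}
The algebra $\s$ is finite-dimensional, and its elements extend to analytic vector fields on $\Sigma_\psi$.
\end{lem}
\begin{proof}
On $\s$, the operator $\ad E$ is diagonalizable and $\ad Z$, $\ad W$ are locally nilpotent. So $\s$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and its set of degrees is symmetric about $0$. All degrees are at least $-d$, so they lie in $[-d,d]$. This proves the first claim.

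In exponential coordinates, an element $Y\in\s$ is an analytic map $\n\setminus\{0\}\to\n$ with $\partial_u^jY=0$ for some $j\ge1$. Hence
\[
Y(x)=-\sum_{i=1}^j(-1)^i\binom jiY(x+iu)\qquad(x\notin\R u).
\]
The right side is analytic near $0$, and the complement of $\R u$ is dense. So $Y$ extends across $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly} (iii)]
A finite-dimensional Lie algebra of analytic vector fields on a closed manifold integrates to an effective analytic action of a connected Lie group \cite{Pal}. Let $S\supset AN$ be the group obtained from $\s$. Since $N$ is transitive off $\o$ and $W(\o)\ne0$, the action of $S$ is doubly transitive. Such actions were classified by Tits \cite{Ti}, but a direct argument is short here.

By double transitivity, the stabilizer $S_\o$ is a maximal subgroup and every nontrivial normal subgroup is transitive. A sphere of dimension $n\ge2$ is not a torus. So $\s$ has no nonzero abelian ideal, that is, it is semisimple. The center of $S$ fixes $\o$, the only fixed point of $N$, and is therefore trivial.

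The Lie algebra $\q$ of $S_\o$ contains no nonzero ideal of $\s$. It contains the parabolic subalgebra $\s_{\ge0}$ spanned by the fields of nonnegative degree. So $\q$ is parabolic, and $S_\o$ is its normalizer by maximality. Consequently, the conjugates of $\q$ containing $E$ correspond to the zeros of $E$. There are two of these, $\o$ and $e$.

Choose a maximal $\R$-split abelian subalgebra $\mathfrak a'\ni E$. Then $\q$ is the sum of the nonnegative eigenspaces of $\ad H_0$ for some $H_0\in\mathfrak a'$. Distinct points of the Weyl orbit of $H_0$ define distinct conjugates of $\q$, all containing $E$. So this orbit has at most two points. Since $\q$ contains no nonzero ideal, $H_0$ has a nonzero component in every simple factor of $\s$. Thus there is no compact factor, and the orbit spans $\mathfrak a'$. As the sum of the orbit is zero, $\dim\mathfrak a'=1$.

We conclude that $\s$ is simple of real rank one and $\q=\s_{\ge0}$. The nilradical $\s_{>0}$ has dimension $\dim S/S_\o=n$, so it consists of the fields $X_v$. Hence $AN$ is an Iwasawa subgroup of $S$. Since $(m_1,m_2)$ determines the Lie algebra, there is an isomorphism $\Phi$ of $S$ onto the identity component of $G$. By the conjugacy of Iwasawa decompositions, we may assume that it preserves $A$ and $N$. Comparing eigenvalues on $\n$ shows that it fixes $A$ pointwise. So $\phi=\Phi|_N$ is graded, and $\Phi$ induces an analytic conjugacy from $\Sigma_\psi=S/S_\o$ to the action $l\circ\iota_\phi$ on $G/P$.
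\end{proof}

\section{Topological rigidity of the standard action}\label{sec:top}
Here we show that a $C^1$-small perturbation defines an invariant structure. The proof adapts Shub's argument for expanding maps \cite{Sh}. General stability theorems for expanding group actions are given in \cite{KKL}.

\begin{prop}\label{prop:top}
Let $\rho$ be a $C^1$ action sufficiently $C^1$-close to $l|_\Gamma$. There is a homeomorphism $h$ of $G/P$ with $h\circ l(g)=\rho(g)\circ h$ for all $g\in\Gamma$. The point $h(\o)$ tends to $\o$ as $\rho$ tends to $l|_\Gamma$.
\end{prop}
\begin{proof}
Take a left-invariant Riemannian metric on $N$ with $\g_1\perp\g_2$. Then
\begin{equation}\label{eq:exp}
k\,d(x,x')\le d(ax,ax')\le k^2d(x,x').
\end{equation}
Let $D_R$ be the closed ball of radius $R$ about $e$. Scale the metric so that $D_1$ contains a set $F$ of representatives of $\Lambda\backslash N$. Choose a finite set $\Lambda_1\subset\Lambda$ with $\delta_k(F)\subset\Lambda_1F$, and fix a small $\eta>0$. We may assume that for $\gamma\in\Lambda_1$, the restriction of $\rho(a^{-1}\gamma)$ to $D_3$ takes values in $N$, is $\frac23$-Lipschitz, and is $\eta/3$-close to $l(a^{-1}\gamma)$.

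Let $\mathcal H$ be the set of maps $h:N\to G/P$, not necessarily continuous, such that
\[
h(\gamma x)=\rho(\gamma)h(x)\quad(\gamma\in\Lambda,\ x\in N),\qquad d(h(x),x)\le\eta\quad(x\in F).
\]
With the uniform distance on $F$, it is a nonempty complete metric space. Put $\mathcal Th=\rho(a)^{-1}\circ h\circ l(a)$. This map is $\Lambda$-equivariant because $a\Lambda a^{-1}\subset\Lambda$. For $x\in F$, write $\delta_k x=\gamma x_1$ with $\gamma\in\Lambda_1$ and $x_1\in F$. Then
\[
\mathcal Th(x)=\rho(a^{-1}\gamma)h(x_1).
\]
So $\mathcal T$ is a contraction of $\mathcal H$ into itself. Its fixed point $h$ is $\Gamma$-equivariant. Any compact subset of $N$ is covered by finitely many translates of $F$. Taking first $\eta$ and then the perturbation small, we may thus assume that $d(h(x),x)\le1/3$ on $D_{1+k^2}$.

Let $\varepsilon_j$ be the supremum of $d(h(x),h(x'))$ over $x\in F$ and $d(x,x')\le k^{-2j}$. It is finite for $j\ge0$. Applying $\gamma^{-1}a$ to both points, with $\gamma$ as above, gives $\varepsilon_{j+1}\le\frac23\varepsilon_j$. So $h$ is continuous at the points of $F$, and hence on $N$. By \eqref{eq:exp}, any two distinct points of $N$ can be moved by $\Gamma$ to points of $D_{1+k^2}$ at distance at least $1$. So $h$ is injective.

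Put $C=\{x\mid1\le d(e,x)\le k^2\}$. For a small perturbation, $\rho(a)$ has an attracting fixed point $\o'$ near $\o$ whose basin contains the closed $1/3$-neighborhood of $C$. Then $h(a^mC)=\rho(a)^mh(C)$ tends to $\o'$. The sets $a^mC$, $m\ge0$, cover the complement of $D_1$. So $h(\o)=\o'$ defines a continuous extension, which is equivariant by continuity.

If $h(x)=\o'$ for some $x\in N$, then $h$ is constant on $\Lambda x$, a contradiction. Thus $h$ is a continuous injection of a sphere into itself, and hence a homeomorphism.
\end{proof}

\section{Perturbations of the isotropy representation}\label{sec:iso}
We next extract the information about derivatives at $\o$ that will be needed. Put $\theta=k^{-3/4}$, and fix a Euclidean norm on $V_1\oplus V_2$ with $V_1\perp V_2$.

\begin{definition}\label{def:adm}
An invariant $C^r$ structure $M$, $r\ge2$, is \emph{admissible} if, for some identification $T_\o M=V_1\oplus V_2$, the following hold.
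\begin{enumerate}
\item $D_\o a=L_1\oplus L_2$ with $\|L_1\|<\theta$, $\|L_2\|<\theta^2$ and $\|L_1^{-1}\|<k^{5/4}$.
\item $D_\o c_j=I$ and $D_\o b_i=I+B(v_i)$ for a nonsingular $B:\g_1\to\Hom(V_2,V_1)$.
\item If $m_2=0$ and $r=2$, then $L_1=k^{-1}I$.
\end{enumerate}
\end{definition}

For $m_2=0$, the next proposition is essentially \cite[Lemmas 2.2 and 2.3]{As1}.

\begin{prop}\label{prop:adm}
Let $r\ge2$ and $s\ge1$, with $(r,s)\ne(2,1)$ if $m_2=0$. If $\rho$ is a $C^r$ action sufficiently $C^s$-close to $l|_\Gamma$, the invariant structure given by Proposition \ref{prop:top} is admissible.
\end{prop}
\begin{proof}
Use the chart $\psi_0$, translated so that $h(\o)$ is the origin. The derivative $L$ of $\rho(a)$ is close to $k^{-1}I\oplus k^{-2}I$. After a linear change close to the identity, it preserves $V_1$ and $V_2$. This gives (i).

The derivatives of $\rho(b_i)$ and $\rho(c_j)$ have spectrum near $1$. By \eqref{eq:rel}, $\Ad L$ multiplies their principal logarithms by $k$ and $k^2$ respectively. The spectrum of $\Ad L$ on $\Hom(V_j,V_i)$ is near $k^{j-i}$. So the logarithms for the $c_j$ vanish, and those for the $b_i$ lie in $\Hom(V_2,V_1)$. The latter are close to $B^0(v_i)$, which proves (ii).

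Now let $m_2=0$ and $r=s=2$. Let $Q$ be the tuple of quadratic terms of the $\rho(b_i)$, regarded as vector fields. It is close to $Q^0=((\psi_0)_*X_{v_i})_i$. The relation \eqref{eq:rel} gives $L_*Q=kQ$, that is, $(kL)_*Q=Q$. By Lemma \ref{lem:sym} with $t=1$, the stabilizer of $Q^0$ in $\mathrm{GL}(V_1)$ is trivial. Hence $T\mapsto T_*Q^0$ is an immersion. So there is a fixed neighborhood of $I$ on which $T\mapsto T_*Q$ is injective for all $Q$ near $Q^0$. Therefore $kL=I$.
\end{proof}

\section{Local rigidity of invariant structures}\label{sec:local}
The analytic part of the main theorem is the following statement.

\begin{prop}\label{prop:local}
Every admissible invariant $C^r$ structure is standard.
\end{prop}

Fix such a structure $M$. Write $X_i=X_{v_i}$, $B_i=B(v_i)$ and $\Delta_if=f\circ b_i-f$. We will linearize $a$ only in the direction $V_1$, where there is no resonance, and obtain the other coordinates from the action of $N$.

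\subsection{Coordinates at the fixed point}
Take a chart centered at $\o$ that induces the identification in Definition \ref{def:adm}, and a small ball on which $\|Da\|\le\theta$. On this ball $\|D^ja^m\|=O(\theta^m)$ for every finite $j\le r$. This follows by induction on $j$, since the chain rule gives
\[
\|D^ja^{m+1}\|\le\theta\|D^ja^m\|+O(\theta^{2m}).
\]
A second application of the chain rule shows that for a $C^r$ function $F$ near $\o$,
\begin{equation}\label{eq:decay}
F(\o)=0,\ d_\o F=0\quad\Longrightarrow\quad\|F\circ a^m\|_{C^j}=O(\theta^{2m}).
\end{equation}
This estimate holds on each compact subset of $M\setminus\{e\}$, because some iterate of $a$ maps that subset into the ball.

Let $y_0$ be the $V_1$-component of the chart, and $F_0=y_0\circ a-L_1y_0$. Since $\kappa=\|L_1^{-1}\|\theta^2<1$, the series
\[
y=y_0+\sum_{m\ge0}L_1^{-m-1}F_0\circ a^m
\]
defines a $C^r$ map. For $r=\omega$, use uniform convergence on a complex ball. We have $d_\o y=d_\o y_0$ and
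\[
y\circ a=L_1y.
\]
This equation extends $y$ to a $C^r$ map $M\setminus\{e\}\to V_1$.

Choose a left inverse $\sigma:V_1\to V_2$ of $B_1$, and put
\[
\zeta=\sigma\Delta_1y.
\]
Then $d_\o\zeta$ is the projection onto $V_2$. So $(y,\zeta)$ is a $C^r$ chart of $M$ at $\o$, and we use it from now on. When $m_2=0$, the coordinate $\zeta$ is absent.

\subsection{Differentiability away from the fixed point}
\begin{lem}\label{lem:C2}
The inclusion $N\to M\setminus\{\o\}$ is a $C^2$ diffeomorphism.
\end{lem}
\begin{proof}
Put $F=\zeta\circ a-L_2\zeta$. From
\[
\zeta\circ a^m=L_2^m\zeta+\sum_{j<m}L_2^{m-1-j}F\circ a^j
\]
and \eqref{eq:decay}, we get $\|\zeta\circ a^m\|_{C^2}=O(\theta^{2m})$. For $g\in\Lambda_0$, the map $y\circ g-y$ is the sum of a linear function of $\zeta$ and a function as in \eqref{eq:decay}. Hence
\begin{equation}\label{eq:ysmall}
\|y\circ g^{(m)}-y\|_{C^2}=\|L_1^{-m}(y\circ g-y)\circ a^m\|_{C^2}=O(\kappa^m)
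\end{equation}
on compact subsets of $M\setminus\{e\}$.

Fix a small closed ball $U$ about $\o$. We claim that $g^{(m)}\to\id$ exponentially fast in $C^2(U)$ if $g\in\Lambda_0$ is central or $g=b_i^{\pm1}$. By \eqref{eq:ysmall} and the definition of $\zeta$, it suffices to estimate $y\circ b_1g^{(m)}-y\circ b_1$. For central $g$ this is $(y\circ g^{(m)}-y)\circ b_1$, and \eqref{eq:ysmall} applies. For $g=b_i^{\pm1}$, write
\[
b_1g^{(m)}=g^{(m)}b_1u_m,\qquad u_m=\exp(\pm k^{-m}[v_1,v_i]).
\]
Here $u_0\in\Lambda_0$ is central, $u_{2j}=u_0^{(j)}$ and $u_{2j-1}=(u_0^k)^{(j)}$. So $u_m\to\id$ exponentially fast, by the central case. The claim now follows from \eqref{eq:ysmall} and
\[
y\circ b_1g^{(m)}-y\circ b_1=(y\circ g^{(m)}-y)\circ b_1u_m+(y\circ u_m-y)\circ b_1.
\]

For maps $f'$ into $U$ with bounded $C^2$ norm, we have
\begin{equation}\label{eq:comp}
\|f\circ f'-f'\|_{C^2}\le C\|f-\id\|_{C^2(U)}.
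\end{equation}
It follows inductively that if $\varepsilon=\sum_j\|f_j-\id\|_{C^2(U)}$ is small, then $f_j\circ\dots\circ f_1$ converges in $C^2$ on a fixed smaller ball, to a map within $O(\varepsilon)$ of the identity.

Let $v\in\g_i$ be one of our basis vectors or its negative, and $g=\exp v$. Expanding $t\in[0,k^{-ij})$ in base $k^i$ gives
\[
\exp(tv)=\prod_{m>j}(g^{(m)})^{t_m},\qquad0\le t_m<k^i.
\]
So $\exp(tv)$ is $C^2$ near $\o$ for small $t$, and tends to the identity in $C^2$ as $t\to0$. By taking products over the basis, the same holds for all $g\in N$ tending to $e$. By \eqref{eq:comp}, the map $g\mapsto g|_{U'}$ is continuous from a neighborhood of $e$ to $C^2(U')$, for some ball $U'$ about $\o$.

We finish by averaging, as in the theory of Bochner and Montgomery \cite[Chapter V]{MZ}. Let $\beta\ge0$ be a smooth function on $N$ with integral $1$ and small support near $e$. Put
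\[
\Psi(x)=\int_N\beta(g)\,(y,\zeta)(gx)\,dg.
\]
This map is $C^2$ on $U'$ and $C^2$-close to $(y,\zeta)$, so it is a $C^2$ chart of $M$ at $\o$. For $x\in N$ it equals $\int\beta(gx^{-1})\,(y,\zeta)(g)\,dg$, which is smooth for the Lie group structure. Thus $N\to M$ is $C^2$ on a nonempty open set, and Lemma \ref{lem:rank} applies.
\end{proof}

In particular, $y$ is a $C^2$ function on $N^*$. Since $b_i^{(m)}=\exp(k^{-m}v_i)$, its difference quotients give
\begin{equation}\label{eq:diff}
X_iy=\lim_{m\to\infty}k^mL_1^{-m}(\Delta_iy)\circ a^m,\qquad
X_iX_1y=\lim_{m\to\infty}k^{2m}L_1^{-m}(\Delta_i\Delta_1y)\circ a^m
\end{equation}
on $N^*$. The first limit holds locally in $C^1$.

\subsection{The abelian case}
\begin{proof}[Proof of Proposition \ref{prop:local} when $m_2=0$]
The map $y$ is a chart at $\o$ that conjugates $a$ to $L_1$. So it is a $C^r$ diffeomorphism of $M\setminus\{e\}$ onto $V_1$. Write $\Delta_iy$ as a homogeneous quadratic map of $y$ plus a remainder.

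If $r\ge3$, the remainder is $O(|y|^3)$. Its contribution to the first limit in \eqref{eq:diff} is $O((k\|L_1^{-1}\|\theta^3)^m)$, which tends to $0$. If $r=2$, the remainder is $o(|y|^2)$ and $L_1=k^{-1}I$, so its contribution again tends to $0$. Thus $X_iy$ is a limit of homogeneous quadratic maps of $y$, and is one itself.

Therefore $y$ is a polynomial chart with all weights $1$. The identity $M\to\Sigma_y$ is a $C^r$ diffeomorphism off $e$, and also near $e$ by $\Lambda$-equivariance. Proposition \ref{prop:poly} (iii) completes the proof.
\end{proof}

\subsection{The non-abelian case}
Assume $m_2>0$. By \eqref{eq:rel}, $L_1B_i=kB_iL_2$. So Lemma \ref{lem:B} (i) gives
\[
L_1=\lambda I,\qquad L_2=\mu I,\qquad\mu=\lambda/k
\]
for a real $\lambda$. The map $a$ preserves orientation and $n$ is odd, so $0<\lambda<1$. Define
\[
z=\sigma X_1y\ \text{ on }N^*,\qquad z(\o)=0,\qquad\psi=(y,z).
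\]
By \eqref{eq:diff}, $z$ is the limit of $z_m=\mu^{-m}\zeta\circ a^m$. Hence $z\circ a=\mu z$, which shows that $z$ is continuous at $\o$.

\begin{lem}\label{lem:homeo}
The map $\psi:\Sigma^*\to V_1\oplus V_2$ is a homeomorphism, and a $C^1$ diffeomorphism on $N^*$.
\end{lem}
\begin{proof}
In our chart, $a(y,\zeta)=(\lambda y,\mu\zeta+F(y,\zeta))$ with $dF(p)=O(|p|)$. Therefore
\[
\partial_\zeta z_m(p)=\prod_{j<m}\bigl(I+\mu^{-1}\partial_\zeta F(a^jp)\bigr)
\]
is within $1/2$ of $I$ on a small ball, for all $m$. So on each fiber of $y$ in this ball, the limit $z$ differs from $\zeta$ by a $\frac12$-Lipschitz map. It follows that $\psi$ is injective on the ball and a local $C^1$ diffeomorphism off its center. By invariance of domain, the image is a neighborhood of $0$. The equation $\psi\circ a=(\lambda y,\mu z)$ now gives the global statement.
\end{proof}

\begin{lem}\label{lem:affine}
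We have $\lambda=1/k$, and
\begin{equation}\label{eq:fields}
X_iy=B_iz+Q_i(y),\qquad X_iz=R_i(y)z+S_i(y),
\end{equation}
where $Q_i$ is homogeneous quadratic, $R_i$ is linear and $S_i$ is continuous on $V_1$.
\end{lem}
\begin{proof}
For a $C^2$ function $F(y,\zeta)$ near $\o$, Taylor's formula in $\zeta$ gives, at each point of $N^*$,
\[
F\circ a^m=F(\lambda^my,0)+\mu^m\partial_\zeta F(\lambda^my,0)z_m+O(\mu^{2m}).
\]
Take $F=\Delta_iy$ and use \eqref{eq:diff}. We obtain the first equation of \eqref{eq:fields}, with
\begin{equation}\label{eq:Q}
Q_i(y)=\lim_m\mu^{-m}(\Delta_iy)(\lambda^my,0).
\end{equation}

Next take $F=\Delta_i\zeta$. By \eqref{eq:diff}, $X_iz=\lim(k/\mu)^mF\circ a^m$, and the error term contributes $O(\lambda^m)$. The remaining terms form an affine function of $z_m$ whose coefficients depend only on $m$ and $y$. By Lemma \ref{lem:homeo}, each fiber of $y$ in $N^*$ contains $m_2+1$ points with affinely independent values of $z$. Evaluating at these points shows that the coefficients converge. This gives the second equation, with
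\begin{equation}\label{eq:R}
R_i(y)=\lim_mk^m(\partial_\zeta\Delta_i\zeta)(\lambda^my,0).
\end{equation}

Since $X_iy$ is $C^1$ and $X_iz$ is continuous, Lemma \ref{lem:homeo} shows that $Q_i$ is $C^1$ and $R_i,S_i$ are continuous on all of $V_1$. Equivariance under $a$ gives
\begin{equation}\label{eq:scale}
DQ_i(\lambda y)=k^{-1}DQ_i(y),\quad R_i(\lambda y)=k^{-1}R_i(y),\quad S_i(\lambda y)=k^{-2}\lambda S_i(y).
\end{equation}
Differentiating \eqref{eq:fields} gives
\begin{equation}\label{eq:second}
X_iX_jy=B_j\bigl(R_i(y)z+S_i(y)\bigr)+DQ_j(y)\bigl(B_iz+Q_i(y)\bigr).
\end{equation}

By Definition \ref{def:adm} (ii), the $C^2$ function $(\Delta_iy)(\cdot,0)$ has zero $1$-jet at $0$, and the $C^1$ function $(\partial_\zeta\Delta_i\zeta)(\cdot,0)$ vanishes at $0$. If $\lambda=1/k$, then \eqref{eq:Q} and \eqref{eq:R} show that $Q_i$ is homogeneous quadratic and $R_i$ is linear, as required.

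Suppose $\lambda\ne1/k$. If $\lambda<1/k$, the same formulas give $Q_i=R_i=0$. If $\lambda>1/k$, then \eqref{eq:scale} shows that $DQ_i$ and $R_i$ are $o(|y|)$. In both cases $S_i=o(|y|)$ by \eqref{eq:scale}. Choose $Z=[X_i,X_j]\ne0$ and $x_0\in N^*$ with $y(x_0)=0$. By \eqref{eq:second}, $Zy=o(|y|)$ near $x_0$. So $Zy$ and its differential vanish at $x_0$. As $Z$ commutes with $X_1$, the function $Zz=\sigma X_1Zy$ also vanishes at $x_0$. Thus $d\psi$ kills the nonzero vector $Z(x_0)$, contrary to Lemma \ref{lem:homeo}.
\end{proof}

The maps $S_i$ scale like cubic polynomials, so they cannot be read off from a Taylor expansion of order two. We recover them from the commutation relations.

\begin{lem}\label{lem:cubic}
The maps $S_i$ are homogeneous cubic polynomials.
\end{lem}
\begin{proof}
Fix $i,j$, and put $Z=[X_i,X_j]$ and $f=B_jS_i-B_iS_j$. By \eqref{eq:second}, $Zy-f(y)$ is the sum of a bilinear map of $(y,z)$ and a cubic polynomial in $y$. Since $Zy$ is $C^1$, so is $f$.

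Write $\equiv$ for equality up to the sum of a polynomial in $(y,z)$ and a function of $y$ alone. Substituting \eqref{eq:fields} in the identity $X_pZy=ZX_py$, we get
\[
Df(y)B_pz\equiv B_p\,Zz\qquad(1\le p\le m_1).
\]
For $p=1$, this gives $Zz\equiv T(y)z$ with $T=\sigma\,Df\,B_1$. Hence $(Df(y)B_p-B_pT(y))z\equiv0$. Subtracting the values at $2z$ and at $z$ shows that $Df\,B_p-B_pT$ is polynomial for every $p$. By Lemma \ref{lem:B} (i), the trace-free part of $Df$ is a linear function of these maps. Thus $Df-\tau I$ is polynomial for some continuous scalar function $\tau$.

Given a coordinate index $\alpha$ on $V_1$, choose $\beta\ne\alpha$. As distributions, and modulo polynomials,
\[
\partial_\alpha\tau=\partial_\alpha\partial_\beta f_\beta=\partial_\beta\partial_\alpha f_\beta=0.
\]
So $\tau$ and $f$ are polynomial. By Lemma \ref{lem:B} (ii), each $S_i$ is a linear function of the family $(B_jS_i-B_iS_j)_{i,j}$, and is therefore polynomial. Its degree is given by \eqref{eq:scale}.
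\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} when $m_2>0$]
By the last two lemmas, $Y_i=\psi_*X_i$ is polynomial of degree $1$. Differentiating $X_i\psi=Y_i\circ\psi$ as distributions gives $[X_i,X_j]\psi=[Y_i,Y_j]\circ\psi$. Since $\g_2=[\g_1,\g_1]$, the map $\psi$ is a polynomial chart with weights $1$ and $2$.

On $\Sigma_\psi$, the functions $y$ and $\zeta=\sigma(y\circ b_1-y)$ are analytic near $\o$. The linear part of $Y_1$ is $(y,z)\mapsto(B_1z,0)$, so $d_\o\zeta=d_\o z$ there. Hence $(y,\zeta)$ is both an analytic chart of $\Sigma_\psi$ and a $C^r$ chart of $M$. The identity $M\to\Sigma_\psi$ is therefore a $C^r$ diffeomorphism near $\o$. Every $\Lambda$-orbit meets each neighborhood of $\o$, so it is a $C^r$ diffeomorphism everywhere. Proposition \ref{prop:poly} (iii) completes the proof.
\end{proof}

\section{Global rigidity of invariant structures}\label{sec:global}
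For smooth structures, contraction at $\o$ already suffices to produce a polynomial chart.

\begin{prop}\label{prop:global}
Let $M$ be an invariant $C^\infty$ structure such that $D_\o a$ has spectral radius less than $1$. Then $M=\Sigma_\psi$ as smooth manifolds, for some polynomial chart $\psi$.
\end{prop}

We use the following normal form.

\begin{thm}[Sternberg \cite{St}]\label{thm:St}
A germ of a $C^\infty$ diffeomorphism of $(\R^n,0)$ whose derivative has spectral radius less than $1$ is $C^\infty$-conjugate to a polynomial map that commutes with the semisimple part of its own linear part.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $f$ be the normal form of $a$ on $V=\R^n$. Give weight $\alpha$ to the sum of the generalized eigenspaces of $D_0f$ for eigenvalues of modulus $k^{-\alpha}$. All monomials of $f$ are resonant, so $f$ commutes with $\delta_t$, $t>0$. Its local inverse does too, and is therefore polynomial. Thus $f$ is a diffeomorphism of $V$ attracting every point to $0$. The local conjugacy extends to a diffeomorphism $\psi:M\setminus\{e\}\to V$, and we work in this chart.

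We record two properties of $f$. First, composition with $f^{-1}$ acts linearly on the finite-dimensional space of polynomials of a given weight. So the Lipschitz constants of $f^{-m}$ on the unit ball grow at most exponentially. Second, the eigenvalues of $f_*$ on polynomial fields of degree $d$ have modulus $k^d$. Indeed, $f_*$ preserves the filtration by order of vanishing, and acts on the quotients as $(D_0f)_*$.

Let $v\in\g_i$ be one of our basis vectors and $g=\exp v$. The matrix $D_0g$ is conjugate to its $k^i$-th power, so its eigenvalues are roots of unity. Replacing $v$ by a multiple, we may assume that it is unipotent. The Taylor series of $g$ is then the time-one map of a unique formal vector field $Y$ with $Y(0)=0$ and nilpotent linear part. By uniqueness and \eqref{eq:rel}, $f_*Y=k^iY$. By the second property, $Y$ is polynomial of degree $i$.

Let $\varphi^t$ be the local flow of $Y$, and $\tau_m=k^{-im}$. The difference $g-\varphi^1$ is flat at $0$, and $f^m\to0$ exponentially fast on compact sets. By the first property,
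\[
g^{(m)}-\varphi^{\tau_m}=f^{-m}\circ g\circ f^m-f^{-m}\circ\varphi^1\circ f^m
\]
tends to $0$ faster than any exponential. Hence $g^{(m)}=\id+\tau_mY+O(\tau_m^2)$ on compact sets. By the convergence of Euler's method, $(g^{(m)})^{\lfloor t/\tau_m\rfloor}$ tends locally to $\varphi^t$ for small $t\ge0$. It also tends to $\exp(tv)$, by continuity of the action of $N$ on $\Sigma$. So the one-parameter group $\exp(tv)$ is generated by $Y$ in the chart $\psi$.

This holds for every member of a basis $u_1,\dots,u_n$ of $\n$. So for $x\in N^*$, the point $\psi(\exp(t_1u_1)\cdots\exp(t_nu_n)x)$ depends smoothly on small $(t_1,\dots,t_n)$. By Lemma \ref{lem:rank}, $N\to M\setminus\{\o\}$ is a diffeomorphism. Thus $\psi$ is a polynomial chart and $M=\Sigma_\psi$.
\end{proof}

\section{Rigidity and non-rigidity of group actions}\label{sec:final}
The sufficiency of the conditions in Theorem \ref{thm:main} follows from Propositions \ref{prop:top}, \ref{prop:adm} and \ref{prop:local}.

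\begin{proof}[Proof of Corollary \ref{cor:main}]
The perturbed action is $C^r$-conjugate to $l\circ\iota_\phi$ for a graded automorphism $\phi$. In these two cases, every graded automorphism is the product of a dilation and an automorphism that is isometric for the metric induced from $\mathbf H=AN$ \cite[Proposition 10.1]{Pan}. So $\phi$ is the boundary map of an isometry of $\mathbf H$. It is therefore an analytic diffeomorphism of $G/P$, and it conjugates $l|_\Gamma$ to $l\circ\iota_\phi$.
\end{proof}

Our examples come from radial changes of coordinates. On a space with coordinates $p=(y,z)$ of weights $1$ and $2$, put
\[
\|p\|=(|y|^4+|z|^2)^{1/4},\qquad\chi_\nu(p)=\delta_{\|p\|^{\nu-1}}\,p\qquad(\nu\ne0).
\]
The map $\chi_\nu$ is a diffeomorphism of the complement of $0$, and $\chi_\nu\circ\delta_t=\delta_{t^\nu}\circ\chi_\nu$. Let $Y$ have degree $j$. Then $\xi=\chi_\nu^*Y$ has degree $j\nu$, and the chain rule gives
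\[
\xi+(\nu-1)(\xi\log\|p\|)E=\|p\|^{j(\nu-1)}Y.
\]
Applying both sides to $\log\|p\|$ and solving for $\xi$, we obtain
\begin{equation}\label{eq:pull}
\chi_\nu^*Y=\|p\|^{j(\nu-1)}\Bigl(Y-\frac{\nu-1}{4\nu}\,\frac{Y(\|p\|^4)}{\|p\|^4}\,E\Bigr).
\end{equation}
This is polynomial if $Y$ is polynomial and $j(\nu-1)$ is a positive multiple of $4$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The first assertion of (i) follows from Proposition \ref{prop:global} and Proposition \ref{prop:poly} (i), (ii). If the spectral radius is less than $k^{-1/3}$, then $q=1$ and Proposition \ref{prop:poly} (iii) applies. Conversely, the spectral radius for $l\circ\iota$ is $k^{-1}$, because $\iota(a)$ is conjugate to $a$. This proves (ii).

It remains to realize each odd $q\ge3$. Put $\psi_q(\o)=0$ and
\[
\psi_q=\chi_q^{-1}\circ\psi_0\quad(q\equiv1\bmod4),\qquad
\psi_q=\chi_{-q}^{-1}\circ\log\quad(q\equiv3\bmod4).
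\]
For $v\in\g_i$, the field $X_v$ is polynomial of degree $i$ in the chart $\psi_0$, and polynomial of degree $-i$ in the chart $\log$. By \eqref{eq:pull}, $(\psi_q)_*X_v$ is polynomial of degree $iq$. After dividing the weights by $q$, the map $\psi_q$ is a polynomial chart. The action on $\Sigma_{\psi_q}$ is the required example.
\end{proof}

The next proposition proves the necessity of the conditions in Theorem \ref{thm:main}, and so completes its proof.

\begin{prop}
The action $l|_\Gamma$ is not $(r,0)$-rigid for any $r$, and it is not $(1,1)$-rigid. If $m_2=0$, it is not $(2,1)$-rigid.
\end{prop}
\begin{proof}
We work in the chart $\psi_0$. If $\rho$ is $C^1$-conjugate to some $l\circ\iota$, then every orbit of $\rho(a)$ that converges to the common fixed point does so at the rate $O(k^{-m})$. Each example below violates this.

\emph{The case $s=0$.} Let $\eta$ be a smooth positive nondecreasing function on $(0,\infty)$, equal to $t^4$ near $0$ and to $1$ for $t\ge1$. The map $\chi(p)=\delta_{\eta(\|p\|)}p$ extends to a homeomorphism of $\Sigma$. It equals $\chi_5$ near $\o$, so it is a $C^\infty$ diffeomorphism $G/P\to\Sigma_{\psi_5}$. So are the maps $a^m\chi a^{-m}$, and these converge uniformly to the identity of $\Sigma$. Approximate them by analytic diffeomorphisms, and pull back the action on $\Sigma_{\psi_5}$. We obtain analytic actions arbitrarily $C^0$-close to $l|_\Gamma$ for which $a$ has the eigenvalue $k^{-1/5}$ at the common fixed point.

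\emph{A construction for $s=1$.} Let $\beta:\R\to\R$ be smooth, with bounded derivative, and zero on $(-\infty,0]$. Using the Euclidean norm, put
\[
\tau(p)=-\log|p|,\qquad h_\varepsilon(p)=\exp\bigl(-\varepsilon\beta(\tau(p))\bigr)p,\qquad\rho_\varepsilon(g)=h_\varepsilon^{-1}\circ l(g)\circ h_\varepsilon.
\]
For small $\varepsilon>0$, the map $h_\varepsilon$ is a homeomorphism of $G/P$ and a diffeomorphism off $\o$. We have
\[
\tau\circ h_\varepsilon=\tau+\varepsilon\beta(\tau),\qquad Dh_\varepsilon(p)=\exp(-\varepsilon\beta(\tau))\bigl(I+\varepsilon\beta'(\tau)\Pi_p\bigr),
\]
where $\Pi_p$ is the orthogonal projection onto $\R p$.

Fix $g\in\Gamma$. Since $l(g)$ is bi-Lipschitz, the first formula shows that $|\tau(\rho_\varepsilon(g)p)-\tau(p)|\le C$ near $\o$, uniformly in $\varepsilon$. The second formula then gives
\begin{equation}\label{eq:slow}
\|D\rho_\varepsilon(g)(p)-Dl(g)(h_\varepsilon p)\|\le C'\varepsilon\sup_{|t-\tau(p)|\le C}|\beta'(t)|
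\end{equation}
on a fixed punctured neighborhood of $\o$. Away from $\o$, the maps $h_\varepsilon$ tend to the identity smoothly. So if the $\rho_\varepsilon$ are $C^1$ actions, they converge to $l|_\Gamma$ in $C^1$ as $\varepsilon\to0$.

\emph{The case $r=s=1$.} Take $\beta(t)=\log t$ for large $t$. By \eqref{eq:slow}, $D\rho_\varepsilon(g)$ extends continuously to $\o$, so $\rho_\varepsilon$ is a $C^1$ action. For $p\in V_1\setminus\{0\}$, the numbers $\tau_m=\tau(\rho_\varepsilon(a)^mp)$ satisfy
\[
\tau_m+\varepsilon\log\tau_m=m\log k+O(1).
\]
Hence $k^m|\rho_\varepsilon(a)^mp|\to\infty$.

\emph{The case $m_2=0$, $(r,s)=(2,1)$.} Take $\beta(t)=t$ for large $t$, so that $h_\varepsilon=\chi_{1+\varepsilon}$ near $\o$. There $\rho_\varepsilon(a)$ is multiplication by $k^{-1/(1+\varepsilon)}>k^{-1}$. For $\exp v\in\Lambda$, the germ of $\rho_\varepsilon(\exp v)$ is the time-one map of $\chi_{1+\varepsilon}^*X_v$. By \eqref{eq:pull}, the components of this field are smooth off $0$ and positively homogeneous of degree $2+\varepsilon$, so they are $C^2$. Thus $\rho_\varepsilon$ is a $C^2$ action.
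\end{proof}

\end{document}
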